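\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MCG}{\mathrm{MCG}^*}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mk}[1]{{#1}^{\mathrm{(t)}}}
\newcommand{\m}{^{-1}}

\begin{document}

\title{Automorphisms of hyperbolic groups preserving quasiconvex subgroups}
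\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a quasiconvex subgroup of a hyperbolic group $G$. We show that the outer automorphisms of $P$ which extend to $G$ form a group of type $F_\infty$, and of type VF if $P$ is torsion-free. Type VF was known when $P$ is also malnormal (Guirardel--Levitt) and when $G$ is free (Bestvina--Feighn--Handel). Quasiconvexity cannot be replaced by finite generation.

We also show that the stabilizer in $\Out(G)$ of finitely many conjugacy classes of quasiconvex subgroups is of type $F_\infty$, and of type VF if $G$ is torsion-free. When $G$ is one-ended, we describe this stabilizer in terms of mapping class groups, for arbitrary finitely generated subgroups. When $G$ has infinitely many ends, we let it act cocompactly on a contractible complex built from minimal cuts of the space of ends.
\end{abstract}

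\section{Introduction}

Our subject is the group of automorphisms of a hyperbolic group $G$ which leave given subgroups invariant. The full group $\Out(G)$ is well understood. For $G$ one-ended, it is virtually made of mapping class groups and Dehn twists \cite{Se,Le}. For $G$ free, it acts properly and cocompactly on the spine of outer space \cite{CV}. It is finitely presented in all cases \cite{Ca}.

Let $P$ be a finitely generated subgroup of $G$, and write $\Out(P\nearrow G)\subset\Out(P)$ for the group of outer classes of restrictions $\alpha_{|P}$, with $\alpha\in\Aut(G)$ and $\alpha(P)=P$. Following a question of D.\ Calegari about free groups, Guirardel and Levitt \cite{GL} ask whether this group is finitely generated, or finitely presented. They give an answer when $P$ is quasiconvex and \emph{malnormal}. In that case $\Out(P\nearrow G)$ is virtually a McCool group of $P$, that is, the group of outer automorphisms acting by conjugation on each of finitely many finitely generated subgroups \cite[Theorem 1.1]{GL}. If moreover $P$ is torsion-free, it follows that $\Out(P\nearrow G)$ is of type VF: some subgroup of finite index has a finite classifying space \cite[Corollary 6.3]{GL}. Bestvina, Feighn and Handel later obtained type VF without malnormality when $G$ is free \cite[Theorem 8.1]{BFH}.

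We remove malnormality for all hyperbolic groups. Recall that a group is of type $F_\infty$ if it has a classifying space with finitely many cells in each dimension.

\begin{thm}[see Corollary \ref{cor_ext}]\label{i_ext}
Let $P$ be any quasiconvex subgroup of a hyperbolic group $G$. Then $\Out(P\nearrow G)$ is of type $F_\infty$, hence finitely presented. It is of type VF if $P$ is torsion-free.
\end{thm}

Quasiconvexity is needed: Example \ref{ex_rips} gives a finitely generated subgroup $P$ of a torsion-free hyperbolic group with $\Out(P\nearrow G)$ not finitely generated.

Without malnormality, $\Out(P\nearrow G)$ need not be virtually a McCool group of $P$ \cite[Example 6.5]{GL}, so a larger class of groups is required to describe it. Given finite families of subgroups $\cK$ and $\cH$, let $\Out(G;\cK,\mk\cH)\subset\Out(G)$ consist of the classes of automorphisms which send every $K\in\cK$ to a conjugate and \emph{act trivially} on every $H\in\cH$, meaning that they agree on $H$ with an inner automorphism of $G$. We show in Theorem \ref{thm_ext} that, up to finite index and finite kernels, $\Out(P\nearrow G)$ is a group $\Out(R;\{P\}\cup\cJ)$. Here $R\supset P$ is a vertex group in a splitting of $G$ over virtually cyclic groups, and the groups in $\cJ$ are virtually cyclic. Theorem \ref{i_ext} thus rests on (a slightly stronger form of) the following result.

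\begin{thm}[see Theorem \ref{thm_stab}]\label{i_stab}
Let $G$ be hyperbolic. Let $\cK$ be a finite family of quasiconvex subgroups, and $\cH$ a finite family of finitely generated subgroups. Then $\Out(G;\cK,\mk\cH)$ is of type $F_\infty$. It is of type VF if $G$ is torsion-free.
\end{thm}

For $G$ free, finite presentability is due to Gersten and Kalajd\v{z}ievski \cite{Ger,Ka}, and type VF to \cite{BFH}. For $G$ toral relatively hyperbolic, type VF is proved in \cite[Theorem 3.4]{GLM} under the assumption that the groups in $\cK$ are abelian; in a torsion-free hyperbolic group this means cyclic. See \cite{CZ,Ab,AGHW} for related results on free products, right-angled Artin groups and free-by-cyclic groups.

\medskip

We now describe the proof. The method of \cite{GL} is to view $G$ as hyperbolic relative to $P$, and to use splittings in which $P$ is elliptic. This is not available here. For instance, a subgroup of finite index is elliptic in no non-trivial splitting, although it is preserved by a finite index subgroup of $\Aut(G)$. We use trees in which the groups of $\cK$ may act non-trivially, and we keep track of their minimal subtrees.

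When $G$ is one-ended, quasiconvexity plays no role, and we get an exact sequence similar to that of \cite[Theorem 1.4]{GL}. Such a description was given in \cite{GL} only for automorphisms acting trivially on the subgroups (see Remark 4.8 there).

\begin{thm}[see Corollary \ref{cor_one}]\label{i_one}
Let $G$ be a one-ended hyperbolic group, and $\cK$ any finite family of finitely generated subgroups. There is an exact sequence
$$1\to A\to\Out(G;\cK)\to M\to1,$$
where $A$ is finitely generated and virtually abelian, and $M$ has finite index in the extended mapping class group of a compact $2$-orbifold (possibly empty or disconnected).
\end{thm}

The main case is when $G$ has infinitely many ends. An edge of a Stallings--Dunwoody tree then cuts the space of ends in two. Its \emph{weight} is the number of conjugates of groups in $\cK$ having limit points on both sides. We call the tree \emph{efficient} if each of its edges is a cut of least weight between some pair of ends, and if it contains such a cut for every pair of ends.

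\begin{thm}[see Theorem \ref{thm_complex}]\label{i_complex}
Let $G$ have infinitely many ends, and let $\cK$ be a finite family of finitely generated subgroups. Assume that $G$ is hyperbolic and the groups in $\cK$ are quasiconvex, or that $G$ is finitely presented and torsion-free. Then the complex of efficient trees is contractible, and $\Out(G;\cK)$ acts on it cocompactly.
\end{thm}

Several ingredients come from earlier work. Our weight is the edge-by-edge version of the volume of a Stallings graph used in \cite{Ger,BFH}, and the plan of acting on a complex of minimizers goes back to \cite{CV}. Efficient trees are modelled on the trees of Gomory and Hu \cite{GH} and on the structure trees of Dicks and Dunwoody \cite{DD,Du2}, from which we take the uncrossing argument. We break ties with a real-valued variant of Bergman's norm \cite{Be,Bo2}. To these we add a contraction, obtained by varying the tie-breaking function in a convex set, and a local finiteness statement (Lemma \ref{lem_attach}) which gives cocompactness although vertex stabilizers may be infinite.

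Section \ref{prelim} collects preliminaries. Theorem \ref{i_complex} is proved in Section \ref{efficient}. In Section \ref{stabs} we study the stabilizer of a tree in $\Out(G;\cK)$, and we deduce Theorems \ref{i_stab} and \ref{i_one}. Extendable automorphisms and the counterexamples are the subject of Section \ref{extend}.

\section{Preliminaries}\label{prelim}

A \emph{virtual isomorphism} is a homomorphism with finite kernel whose image has finite index. If a group $K$ acts on a set, $K_x$ is the stabilizer of $x$. Virtually cyclic groups may be finite.

We freely use standard facts about a hyperbolic group \cite{BH}. It has finitely many conjugacy classes of finite subgroups. Quasiconvex subgroups are hyperbolic, and the infinite ones have finite index in their normalizer. Centralizers, finite intersections of quasiconvex subgroups, and vertex groups of splittings over virtually cyclic groups \cite[Proposition 3.4]{GL} are quasiconvex. If $G$ is torsion-free and hyperbolic, $\Out(G)$ is virtually torsion-free \cite[Corollary 4.5]{GL}.

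Recall also that, if a finitely generated group acts minimally on a tree with finitely generated edge stabilizers, then the quotient is finite and vertex stabilizers are finitely generated.

\subsection{Finiteness properties}

Type VF is not known to pass from cell stabilizers to the whole group (see \cite[Remark 3.3]{GLM}), so we work with a stronger property. Let $\X_0$ be the class of finite groups. Let $\X_{n+1}$ be the class of groups acting cocompactly on a contractible simplicial complex with all simplex stabilizers in $\X_n$. Let $\X$ be the increasing union of the classes $\X_n$. A group acting cocompactly on a contractible complex with stabilizers in $\X$ is in $\X$.

\begin{lem}\label{lem_X}
\begin{enumerate}
\item The class $\X$ is stable under taking subgroups of finite index, and quotients by finite normal subgroups.
\item Groups in $\X$ are of type $F_\infty$, and of type VF if they are virtually torsion-free.
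\item Let $1\to N\to B\to Q\to 1$ be exact, with $Q\in\X$. If there is a virtual isomorphism from a finite product of hyperbolic groups to $N$, then $B\in\X$. This applies if $N$ is finitely generated and virtually abelian.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions 1 and 2 are proved for $\X_n$ by induction on $n$. Subgroups of finite index are clear. If $B$ acts on $X$ and $F\subset B$ is finite and normal, we subdivide and let $B/F$ act on $X/F$. The quotient of a finite-dimensional contractible complex by a finite group is contractible (see \cite{Ol}), and the new stabilizers are the groups $B_\sigma/(B_\sigma\cap F)$. For Assertion 2, a group acting cocompactly on a contractible complex with stabilizers of type $F_\infty$ (resp.\ with finite classifying spaces) has the same property \cite[Section 7.3]{Geo}.

For Assertion 3, we let $B$ act through $Q$, and induction reduces us to the case when $Q$ is finite. There is then a virtual isomorphism $H_1\times\dots\times H_k\to B$ with $H_i$ hyperbolic. If all $H_i$ are virtually cyclic, $B$ acts properly and cocompactly on a Euclidean space. This proves Assertion 3 for $N$ virtually abelian.

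In general, the elements of $B$ with a finite conjugacy class form a finitely generated virtually abelian normal subgroup, which we may factor out by the case just treated. We may thus assume that $B$ contains $H_1\times\dots\times H_k$ with finite index, where $H_i$ is non-elementary and has no non-trivial finite normal subgroup. Let $B_0\subset\prod H_i$ be normal and of finite index in $B$, and let $N_i=B_0\cap H_i$. A non-trivial normal subgroup of a finite index subgroup of $H_i$ has trivial centralizer in $H_i$. Hence the $N_i$ are the minimal non-trivial centralizers in $B_0$ of normal subgroups of $B_0$, and $B$ permutes them. The image $\hat N_i$ of the normalizer of $N_i$ in $\Aut(N_i)$ contains $N_i$ with finite index, so it is hyperbolic. Conjugation defines a virtual isomorphism from $B$ to a product of permutational wreath products $\hat N_i\wr \mathfrak S_{n_i}$, one for each orbit of factors. Thus $B$ acts properly and cocompactly on a product of Rips complexes.
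\end{proof}

\subsection{Extending automorphisms of vertex groups \cite{Le}}\label{framed}

We need a formula for the usual extension ``by the identity''. Let $G$ act cocompactly and without inversion on a tree $S$. Let $u$ be a vertex, and $E_u$ the set of edges with origin $u$. A \emph{framed automorphism} at $u$ is a pair $(\alpha,a)$, with $\alpha\in\Aut(G_u)$ and $a:E_u\to G_u$, such that
$$a(ge)=\alpha(g)a(e)g\m\qquad (g\in G_u,\ e\in E_u).$$
Such an $a$ exists if and only if $\alpha$ acts trivially on the incident edge groups, and it is determined by finitely many of its values. Framed automorphisms form a group $\Fr(u)$, with $(\alpha,a)(\beta,b)=(\alpha\beta,\ e\mapsto\alpha(b(e))a(e))$.

Put $c(e,e')=a(e)\m a(e')$ for $e,e'\in E_u$, and extend this to the orbit $Gu$ by $c(ge,ge')=gc(e,e')g\m$. For points $x,y\in S$ outside $Gu$, let $c(x,y)$ be the ordered product of the elements $c(e,e')$ over the successive passages of $[x,y]$ through $Gu$, with $e$ pointing towards $x$ and $e'$ towards $y$. The \emph{extension based at $x$} is
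\begin{equation}\label{eq_ext}
\varphi(g)=c(x,gx)\,g.
\end{equation}
On words representing loops in the graph of groups $S/G$, it applies $\alpha$ to letters in $G_u$ and replaces each edge $e$ issuing from $u$ by $a(e)e$. Hence $(\alpha,a)\mapsto\varphi$ is a homomorphism $\Fr(u)\to\Aut(G)$, and extensions from distinct orbits of vertices commute. The outer class of $\varphi$ does not depend on $x$. It preserves $S$ (via $y\mapsto c(x,y)y$), acts trivially on $S/G$, induces the class of $\alpha$ on $G_u$, and acts trivially on stabilizers of vertices outside $Gu$.

\begin{lem}\label{lem_pres}
Let $\Fr'\subset\Fr(u)$ and $K\subset G$ be subgroups, and let $Y\not\subset Gu$ be a $K$-invariant subtree. Suppose that $c(e,e')\in K$ for all elements of $\Fr'$ and all edges $e,e'$ of $Y$ with a common origin in $Gu$. Then extensions of elements of $\Fr'$ preserve the conjugacy class of $K$.
\end{lem}

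\begin{proof}
Take $x\in Y$. Then $\varphi(K)\subset K$ by (\ref{eq_ext}), and the same holds for $\varphi\m$.
\end{proof}

\subsection{Cuts and trees \cite{DD}}\label{cuts}

In this subsection $G$ is finitely presented, has infinitely many ends, and has finite subgroups of bounded order. Its space of ends $\cE$ is a Cantor set on which $\Aut(G)$ acts.

A \emph{cut} is a non-empty proper clopen subset $X\subset\cE$. It \emph{splits} a subset of $\cE$ if this subset meets both $X$ and its complement $X^c$. Two cuts $X,Y$ \emph{cross} if the four \emph{corners} $X\cap Y$, $X^c\cap Y^c$, $X\cap Y^c$, $X^c\cap Y$ are non-empty. The first two corners are \emph{opposite}, and so are the last two. A cut has finite stabilizer, and it crosses only finitely many translates of any given cut.

A \emph{nested system} is a non-empty $G$-invariant set of pairwise non-crossing cuts, stable under complementation. Nested systems with finitely many orbits correspond to non-trivial minimal $G$-trees with finite edge stabilizers and no vertex of valence $2$; inversions are allowed here. The cut associated to an oriented edge consists of the ends towards which it points. We identify such a tree $T$ with its set of cuts, so that $T'\subset T$ means that $T'$ is a collapse of $T$.

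A tree $T$ is a \emph{Stallings--Dunwoody tree} if its vertex stabilizers are finite or one-ended, or equivalently if its cuts separate the points of $\cE$. Such trees exist \cite{Du1}, and they all have the same elliptic subgroups. The set $\cE$ is then the disjoint union of $\partial T$ and the set $V_\infty$ of vertices with infinite stabilizer. As a subset of $\cE$, the set $V_\infty$ does not depend on $T$.

\begin{lem}\label{lem_bound}
There is a bound for the number of orbits in a nested system which separates the points of $\cE$. In particular, such a system is a Stallings--Dunwoody tree.
\end{lem}

\begin{proof}
First consider a Stallings--Dunwoody tree. Let $\chi=\sum 1/|G_e|-\sum1/|G_v|$, the sums being over orbits of non-oriented edges and of vertices, with $1/\infty=0$. This number is invariant under subdivisions and elementary collapses. Cocompact trees with the same elliptic subgroups are related by elementary collapses and their inverses \cite{Fo}, so $\chi$ only depends on $G$. Since valences are at least $3$, we have $3\sum 1/|G_v|\le2\sum1/|G_e|$. Thus $\sum1/|G_e|\le3\chi$, and this bounds the number of orbits of edges.

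Now consider any nested system which separates points. By compactness, every cut is a Boolean combination of finitely many of its members. Applying this to the cuts of a Stallings--Dunwoody tree, we find finitely many orbits in the system which already separate points. Any finite union of orbits containing them is a Stallings--Dunwoody tree, so the bound applies.
\end{proof}

\subsection{The canonical JSJ tree \cite{Bo1,GL}}\label{jsj}

A one-ended hyperbolic group $A$ acts on a canonical tree with infinite virtually cyclic edge stabilizers, and the action extends to $\Aut(A)$. The tree may be a point. We use the following facts from \cite[Subsections 3.3 and 4.1]{GL}.

Some vertices $u$, no two of which are adjacent, are \emph{quadratically hanging} (QH). The group $A_u$ then maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold $\Sigma_u$ with geodesic boundary, and the edges at $u$ correspond bijectively to the boundary lines of the universal cover $\tilde\Sigma_u\subset\mathbb H^2$. If $u$ is not QH, its stabilizer in $\Aut(A)$ has finite image in $\Out(A_u)$.

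The extended mapping class group $\MCG(\Sigma_u)\subset\Out(\pi_1\Sigma_u)$ is the subgroup preserving the set of boundary subgroups. The map $\Out(A_u)\to\Out(\pi_1\Sigma_u)$ has finite kernel. The automorphisms of $A_u$ which act trivially on all finite subgroups, and on all stabilizers of boundary lines, map onto a finite index subgroup of $\MCG(\Sigma_u)$ \cite[Definition 4.2 and Theorem 4.6]{GL}.

For a disconnected orbifold $\Sigma$, we allow $\MCG(\Sigma)$ to permute isomorphic components. This group acts properly and cocompactly on a contractible complex, so belongs to $\X$. Indeed, one takes the product of the thick parts of the Teichm\"uller spaces of the components, with boundaries viewed as cusps (see \cite{Iv,JW} for surfaces; for an orbifold, one passes to a characteristic orientable surface cover and takes the fixed points of the covering group).

\section{Efficient trees}\label{efficient}

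In this section $G$ and $\cK$ are as in Theorem \ref{i_complex}, so Subsection \ref{cuts} applies. We denote by $\cL$ the set of all conjugates of groups in $\cK$, and we fix a Stallings--Dunwoody tree $T^0$.

\subsection{Weights}

Let $\Lambda K\subset\cE$ be the set of accumulation points of $K\in\cL$, and let $T$ be a Stallings--Dunwoody tree. If $K$ is elliptic, $\Lambda K$ has at most one point. Otherwise $K$ acts cocompactly on its minimal subtree $T_K$, and the edges of $T_K$ are exactly the cuts of $T$ which split $\Lambda K$. In that case $K$ has finite index in its normalizer, because the normalizer acts on $T_K$ with finite edge stabilizers.

The \emph{weight} $w(X)$ of a cut $X$ is the number of $K\in\cL$ such that $X$ splits $\Lambda K$. It is finite if $X\in T^0$, since edge stabilizers and the graphs $T^0_K/K$ are finite. It is therefore finite for every $X$, as $X$ is a Boolean combination of finitely many cuts of $T^0$.

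Say that a function $f$ on cuts, with $f(X^c)=f(X)$, is \emph{submodular} if
\begin{equation}\label{eq_sub}
f(U)+f(U')\le f(X)+f(Y)
\end{equation}
whenever $U,U'$ are opposite corners of crossing cuts $X,Y$. It is \emph{strictly submodular} if the inequality is always strict. For $\Lambda\subset\cE$, let $s_\Lambda(X)$ be $1$ if $X$ splits $\Lambda$, and $0$ otherwise. If one of $U,U'$ splits $\Lambda$, so does one of $X,Y$. If both do, so do both $X$ and $Y$. Thus $s_\Lambda$ is submodular, and so is $w$.

\begin{dfn}[Efficient tree]
A cut is \emph{minimal for} a pair $p$ of distinct ends if it splits $p$ and has least weight among cuts splitting $p$. A tree $T$ is \emph{efficient} if every cut of $T$ is minimal for some pair, and every pair has a minimal cut belonging to $T$. We let $\cM$ be the geometric realization of the set of efficient trees, ordered by inclusion.
\end{dfn}

Efficient trees are Stallings--Dunwoody trees. The group $\Out(G;\cK)$ acts on $\cM$.

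\begin{thm}\label{thm_complex}
The complex $\cM$ is contractible, and the action of $\Out(G;\cK)$ is cocompact.
\end{thm}

\subsection{Contractibility}

The first lemma is a variant of Bergman's construction \cite{Be}.

\begin{lem}\label{lem_norm}
There is a $G$-invariant strictly submodular function $\mu$ on cuts whose set of values is a well-ordered subset of $[0,\infty)$.
\end{lem}

\begin{proof}
Fix a finite presentation of $G$. For $A\subset G$, let $\delta A$ be the set of edges of the Cayley graph with exactly one endpoint in $A$. We only consider sets with $\delta A$ finite. For $s\in G$, let $n_s(A)$ be the number of $g\in G$ such that exactly one of $g,gs$ lies in $A$. Then $n_s(A)\le2|s|\,|\delta A|$, so for a small fixed $\lambda>0$ all the sums
$$\|A\|=\sum_{s\in G}\lambda^{|s|}n_s(A)$$
converge. Each pair $(g,gs)$ contributes at most as much to $\|A\cap B\|+\|A\cup B\|$ as to $\|A\|+\|B\|$, and strictly less if $g\in A\setminus B$ and $gs\in B\setminus A$.

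We claim that there is no sequence with $\|A_n\|$ strictly decreasing. If there is one, $|\delta A_n|$ is bounded. After extraction, $\delta A_n$ is a disjoint union $g_{1,n}F_1\sqcup\dots\sqcup g_{k,n}F_k$, where the $F_j$ are fixed finite sets of edges and the distances between the $k$ pieces tend to infinity. For $n$ large, no relator loop meets two pieces. Each $F_j$ is then a cocycle modulo $2$ on the Cayley complex, so $F_j=\delta B_j$ for some $B_j$. Up to complementation, $A_n$ is the symmetric difference of the sets $g_{j,n}B_j$. Hence $n_s(A_n)\le\sum_jn_s(B_j)$, with equality for $n$ large once $s$ is fixed. It follows that $\|A_n\|$ converges to $\sum_j\|B_j\|$ and never exceeds this limit, a contradiction.

Define $\mu(X)$ as the minimum of $\|A\|$ over the sets $A$ whose set of accumulation points in $\cE$ is $X$. If $A,B$ achieve the minimum for crossing cuts $X,Y$, then neither contains the other, so
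$$\mu(X\cap Y)+\mu(X^c\cap Y^c)\le\|A\cap B\|+\|A\cup B\|<\mu(X)+\mu(Y).\qedhere$$
\end{proof}

We deform $\mu$ by using intersection numbers. For a tree $T$, put
$$j_T(X)=1+\sum_{\{Y,Y^c\}\subset T}\bigl(s_Y(X)+s_{Y^c}(X)-1\bigr).$$
A term of the sum equals $1$ if $X$ crosses $Y$, equals $-1$ if $X\in\{Y,Y^c\}$, and vanishes otherwise. So $j_T$ is a $G$-invariant submodular function with values in $\mathbb N$, and $j_T(X)=0$ if and only if $X\in T$.

Fix trees $T_1,\dots,T_k$. For $z\in[0,\infty)^k$, the function
$$\mu_z=\mu+z_1j_{T_1}+\dots+z_kj_{T_k}$$
is strictly submodular. Its set of values is well-ordered, because a finite sum of well-ordered subsets of $\R$ is well-ordered. For each pair $p$ of distinct ends, let $m_z(p)$ be the least value of $\mu_z$ on cuts which are minimal for $p$. Let $\Theta(z)$ be the set of cuts $X$ such that, for some $p$, the cut $X$ is minimal for $p$ and $\mu_z(X)=m_z(p)$.

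\begin{lem}\label{lem_theta}
$\Theta(z)$ is an efficient tree. Moreover, $\Theta(z')\subset\Theta(z)$ for all $z'$ close enough to $z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_bound}, the first assertion only requires us to show that cuts of $\Theta(z)$ do not cross. The function $\nu=(w,\mu_z)$, with values in $\Z\times\R$ ordered lexicographically, is strictly submodular. Suppose that $X$ and $Y$ cross, and minimize $\nu$ among cuts splitting $p$ and $q$ respectively.

Assume first that $Y$ does not split $p$, say $p\subset Y$. Let $U'$ be the corner containing the point of $q$ which lies in $Y^c$. It splits $q$. The opposite corner $U$ is $X\cap Y$ or $X^c\cap Y$, so it splits $p$. Then $\nu(U)\ge\nu(X)$ and $\nu(U')\ge\nu(Y)$, contradicting strict submodularity. By symmetry, we may therefore assume that each of $X,Y$ splits both $p$ and $q$, so that $\nu(X)=\nu(Y)$. The two corners meeting $p$ are then opposite and both split $p$. This gives the same contradiction.

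For the second assertion, note that $m_z$ takes finitely many values, since $\Theta(z)$ has finitely many orbits. By well-ordering, there is $\varepsilon>0$ such that $\mu_z$ takes no value in any interval $(m_z(p),m_z(p)+\varepsilon)$. Given $\eta\in(0,1)$, for $z'$ close to $z$ we have $\mu_{z'}\ge(1-\eta)\mu_z$ on all cuts, and $\mu_{z'}\le\mu_z+\eta$ on $\Theta(z)$. Choose $\eta$ so that $(1-\eta)(m_z(p)+\varepsilon)>m_z(p)+\eta$ for all $p$. If $X\notin\Theta(z)$ is minimal for $p$, then
$$\mu_{z'}(X)\ge(1-\eta)(m_z(p)+\varepsilon)>m_z(p)+\eta\ge m_{z'}(p).$$
Hence $X\notin\Theta(z')$.
\end{proof}

\begin{proof}[Proof that $\cM$ is contractible]
By Lemma \ref{lem_theta} with $z=0$, the complex $\cM$ is not empty. Consider the simplicial complex whose simplices are the trees all of whose cuts are minimal for some pair, the face relation being inclusion. Let $\cO$ be the union of the open simplices which are efficient. A simplex with an efficient face is efficient. Thus $\cO$ meets each closed simplex in a convex set. Also, $\cO$ is the complement of a subcomplex, so it deformation retracts onto $\cM$, viewed in the barycentric subdivision. It suffices to show that the inclusion of any finite subcomplex $F\subset\cM$ into $\cO$ is null-homotopic.

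Let $T_1,\dots,T_k$ be the vertices of $F$, and choose $N$ larger than all values of $\mu$ on these trees. Let $\sigma$ be the simplex $\{z\in[0,\infty)^k\mid\sum z_i=N\}$. We identify $F$ with a subcomplex of $\sigma$ by sending $T_i$ to the $i$-th vertex.

Suppose that $z$ lies in the closed simplex of $F$ given by a chain $T_{i_0}\subset\dots\subset T_{i_r}$. Every pair $p$ has a minimal cut $Y\in T_{i_0}$, and $\mu_z(Y)=\mu(Y)<N$. On the other hand, $\mu_z(X)\ge N$ if $X\notin T_{i_r}$. Therefore
\begin{equation}\label{eq_top}
\Theta(z)\subset T_{i_r}.
\end{equation}

By Lemma \ref{lem_theta} and compactness, we may subdivide $\sigma$ so finely that, for each small simplex, the trees $\Theta(a)$ associated to its vertices $a$ lie in a common efficient tree. Sending $a$ to the barycenter of $\Theta(a)$ and extending linearly defines a continuous map $h:\sigma\to\cO$. For $z\in F$ as above, (\ref{eq_top}) shows that $h(z)$ lies in the closed simplex $T_{i_r}$, as does the image of $z$ under the inclusion $F\to\cO$. This inclusion is thus linearly homotopic in $\cO$ to $h_{|F}$, which extends over $\sigma$.
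\end{proof}

\subsection{Cocompactness}

In this subsection, \emph{bounded} means bounded independently of the efficient tree under consideration.

For $v\in V_\infty$, let $L_v$ be the set of edges of $T^0$ with origin $v$. Let $\pi_v:\cE\setminus\{v\}\to L_v$ send an end to the edge pointing towards it; this map is locally constant. The \emph{shadow} at $v$ of a non-elliptic $K\in\cL$ is the set $\pi_v(\Lambda K\setminus\{v\})$. It is a single point if $v\notin T^0_K$. Otherwise it is the set of edges of $T^0_K$ at $v$, which is a finite union of orbits of the finitely generated group $K_v$.

There are finitely many $G$-orbits of pairs $(K,v)$ with $v\in T^0_K$. We may therefore make each $L_v$ into the vertex set of a connected locally finite graph, $G$-equivariantly, so that every shadow spans a connected subgraph. The action of $G_v$ on $L_v$ is proper and cocompact. In the hyperbolic case, $L_v$ is hyperbolic and the shadows are uniformly quasiconvex.

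\begin{lem}\label{lem_attach}
Let $T$ be efficient, and let $e$ be an edge of $T$ with origin $v\in V_\infty$. There is a non-empty $G_e$-invariant set $B_e\subset L_v$ of bounded diameter which meets the shadow of every $K\in\cL$ such that $T_K$ contains $e$.
\end{lem}

\begin{proof}
Let $X$ be the cut associated to $e$, so that $v\notin X$ and $\pi_v(X)$ is finite. Call $K\in\cL$ \emph{internal} if $\Lambda K\subset X$ and the shadow of $K$ at $v$ has more than one point. This shadow is finite and $v\in T^0_K$, so the shadow has bounded cardinality. Suppose that $K$ and $gKg\m$ are both internal, with $g\in G_v$. Then $gX$ meets $X$, so $g\in G_e$, because distinct edges with origin $v$ define disjoint cuts. It follows that the number of internal groups is bounded.

The cut $X$ is minimal for a pair $\{\xi,\xi'\}$ with $\xi\in X$. Let $B\subset L_v$ be the smallest set which contains $y=\pi_v(\xi)$ and contains every shadow of an internal group that it meets. It is connected and has bounded cardinality, hence bounded diameter.

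The cut $X'=X\cap\pi_v\m(B)$ splits $\{\xi,\xi'\}$. We claim that every $\Lambda K$ split by $X'$ is split by $X$. If not, $\Lambda K\subset X$, and the shadow of $K$ meets both $B$ and its complement. Then $K$ is internal, contrary to the definition of $B$. Since $w(X')\ge w(X)$ by minimality, the claim shows that $X'$ and $X$ split $\Lambda K$ for exactly the same groups $K$. In particular, $B$ meets the shadow of every $K$ such that $T_K$ contains $e$. If $G$ is torsion-free, we take $B_e=B$.

In the hyperbolic case, the finite group $G_e$ permutes these shadows, so each of them passes at bounded distance from every point of the orbit $G_ey$. Let $c$ be the midpoint of a geodesic joining two points of this orbit at maximal distance. By quasiconvexity, $c$ is at bounded distance from each of the shadows. By hyperbolicity, any two such midpoints are at bounded distance, so $G_ec$ has bounded diameter. We take for $B_e$ a suitable neighbourhood of $G_ec$.
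\end{proof}

\begin{proof}[Proof that the action is cocompact]
A tree has finitely many collapses, so it is enough to show that there are finitely many $\Out(G;\cK)$-orbits of efficient trees.

Let $T$ be efficient. It has a bounded number of orbits of edges by Lemma \ref{lem_bound}. Their weights are bounded, because any pair of ends is split by a cut of $T^0$. If $K\in\cK$ is not elliptic, the number of edges of $T_K$ modulo the normalizer of $K$ is at most the sum of the weights of the edges of $T/G$. Hence $T_K/K$ has bounded size.

Choose the sets $B_e$ equivariantly. Construct a graph $Z$ from the barycentric subdivision of $T$ by replacing each $v\in V_\infty$ by the graph $L_v$, and joining the midpoint of each edge $e$ with origin $v$ to all points of $B_e$. This connected $G$-graph has the following properties.
\begin{itemize}
\item The number of orbits of vertices and edges is bounded, and so is the order of stabilizers. In particular, valences are bounded.
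\item The group $\pi_1(Z)$ is normally generated by loops of bounded length. Indeed, this holds for $L_v$ because $G_v$ is finitely presented; the sets $B_e$ have bounded diameter; and each midpoint separates $Z$ as it separates $T$.
\item Each $K\in\cK$ preserves a connected subgraph with a bounded number of $K$-orbits of vertices. If $K$ is not elliptic, take $T_K$ with each $v\in V_\infty$ replaced by the shadow of $K$ at $v$; this is connected by Lemma \ref{lem_attach}. If $K$ fixes some $v\in V_\infty$, take a subgraph of $L_v$ chosen independently of $T$. In the remaining case $K$ fixes a vertex of $Z$.
\end{itemize}

Fix a vertex $o\in Z$, and let $W=\{g\in G\mid d(o,go)\le r\}$, with $r$ large and independent of $T$. By the \v{S}varc--Milnor argument, $W$ is a generating set of bounded cardinality, $G$ has a presentation on $W$ with relators of bounded length, and each $K\in\cK$ has a conjugate generated by a subset $W_K\subset W$. Moreover, up to translation, each cut of $T$ is defined by a midpoint at bounded distance from $o$. It is then the set of accumulation points of a set $A\subset G$ whose coboundary in the Cayley graph of $(G,W)$ lies in a ball of bounded radius about $1$.

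There are finitely many possibilities for the abstract set $W$, together with the relators and the subsets $W_K$. If $T$ and $T'$ give the same data, the bijection $W'\to W$ extends to an automorphism $\varphi$ representing an element of $\Out(G;\cK)$. Each cut of $\varphi(T')$ has a translate defined by a set whose coboundary lies in a fixed ball of the Cayley graph of $(G,W)$. Given $T$, this leaves finitely many possibilities for $\varphi(T')$.
\end{proof}

\section{Automorphisms preserving a tree}\label{stabs}

Let $G$ be a non-elementary hyperbolic group, and $\cK$ a finite family of infinite finitely generated subgroups. Let $T$ be a Stallings--Dunwoody tree, subdivided so that there is no inversion. If $G$ is one-ended, $T$ is a point. As before, $\cL$ is the set of conjugates of groups in $\cK$, and $V_\infty$ is the set of vertices with infinite stabilizer. If $K\in\cL$ is elliptic, $T_K$ denotes its unique fixed vertex.

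Let $\Delta$ be the stabilizer of $T$ in $\Out(G;\cK)$. Let $\mk\Delta\subset\Delta$ be the normal subgroup acting trivially on $G_v$ for all $v\in V_\infty$. We first describe $\Delta/\mk\Delta$, and then $\mk\Delta$. Quasiconvexity is only used in the second step.

For $v\in V_\infty$, say that two edges with origin $v$ are \emph{linked} if they lie in a common $T_K$ with $K_v$ finite. An edge lies in finitely many subtrees $T_K$, and $T_K$ has finite valence at $v$ if $K_v$ is finite. Linking thus defines a locally finite graph, whose vertices are the edges of $T$ with origin $v$. We call its components \emph{clusters} at $v$. The stabilizer $G_C$ of a cluster $C$ acts on $C$ properly and cocompactly, so it is finitely generated. We let $\cL_C$ be the set of $K\in\cL$ such that $K_v$ is infinite and $T_K$ contains an edge of $C$. It is a finite union of $G_C$-orbits.

\subsection{Periodic objects}

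Let $\tilde\Delta\subset\Aut(G)$ be the preimage of $\Delta$. It acts on $G$, on $T$, on $\cL$, and on the disjoint union of the canonical JSJ trees of the groups $G_v$, for $v\in V_\infty$. An element of a $\tilde\Delta$-set is \emph{periodic} if its orbit is a finite union of $G$-orbits, with $G$ acting through inner automorphisms. For example, groups in $\cL$ and edges of $T$ are periodic.

A tuple of periodic objects need not be periodic. We produce periodic tuples by the following remark. Let $x$ be periodic, and let $\Omega(x)$ be a set depending equivariantly on $x$ on which $G_x$ has finitely many orbits. Then $(x,y)$ is periodic for every $y\in\Omega(x)$, and so is anything which it determines equivariantly.

In particular, $(K,v)$ is periodic if $v$ is a vertex of $T_K$. Given a cluster $C$, every finite tuple made of edges of $C$, elements of $G_C$ and groups of $\cL_C$ is periodic. Indeed, $C$ is connected and locally finite, an element $g$ is determined by $(e,ge)$ up to finitely many choices, and an edge lies in finitely many $T_K$.

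If $u$ is a QH vertex, we call an element of $G_u$ \emph{essential} if it has infinite order and its axis is not a boundary line of $\tilde\Sigma_u$. Consider $\tilde\Delta$-invariant families of pairwise disjoint axes of essential elements, in the union of all the $\tilde\Sigma_u$. In a finite surface cover of $\Sigma_u$, such a family gives a system of disjoint simple closed geodesics. These systems have bounded size, so there is a maximal family.

We use a maximal family to refine the JSJ tree of each $G_v$ into a tree $S_v$: a QH vertex is replaced by the bipartite tree with one vertex for each axis of the family and one QH vertex for each complementary piece. The group $\tilde\Delta$ acts on the union of the trees $S_v$. Edge stabilizers and QH vertices of $S_v$ are as in Subsection \ref{jsj}, and $\tilde\Delta_u$ has finite image in $\Out(G_u)$ if $u$ is not QH. We say that a QH vertex $u$ of $S_v$ is \emph{active} if $\tilde\Delta_u$ has infinite image in $\MCG(\Sigma_u)$.

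\begin{lem}\label{lem_active}
Let $u$ be an active vertex of $S_v$.
\begin{enumerate}
\item A subgroup of $G_u$ consisting of periodic elements is finite or fixes an edge at $u$.
\item No pair of distinct edges at $u$ is periodic.
\item If $H\subset G_u$ is finitely generated and $(u,H)$ is periodic, then $H$ is finite, or fixes an edge at $u$, or has finite index in $G_u$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that no essential element $g\in G_u$ is periodic. Such a $g$ determines $v$ and $u$, which are its only fixed points in $T$ and $S_v$. If it is periodic, its $\tilde\Delta_u$-orbit is therefore a finite union of $G_u$-conjugacy classes. The axes of these elements project to finitely many closed geodesics in a finite characteristic orientable surface cover $\Sigma'$ of $\Sigma_u$. If these geodesics fill $\Sigma'$, then $\tilde\Delta_u$ has finite image in $\MCG(\Sigma')$, hence in $\MCG(\Sigma_u)$, so $u$ is not active. Otherwise, the non-peripheral boundary curves of the subsurface which they fill yield a non-empty $\tilde\Delta_u$-invariant system of disjoint simple closed geodesics. Its lifts and their images under $\tilde\Delta$ contradict maximality of the chosen family.

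A non-elementary subgroup of $G_u$ contains elements with crossing axes, and these are essential. An infinite virtually cyclic subgroup with no essential element preserves a boundary line. This proves Assertion 1.

Suppose that $(\varepsilon,\varepsilon')$ is a periodic pair of distinct edges at $u$. Choose $g\in G_\varepsilon$ and $g'\in G_{\varepsilon'}$ of infinite order. An element of infinite order in a virtually cyclic group has a finite orbit under automorphisms, so $(g,g')$ is periodic. All elements of $\langle g,g'\rangle$ are then periodic, contradicting Assertion 1.

For Assertion 3, assume $H$ infinite. It acts cocompactly on the convex hull of its limit set in $\tilde\Sigma_u$. The boundary lines of this hull are axes of elements of $H$, and they form finitely many $H$-orbits. They are thus periodic, and so are the elements of infinite order preserving them. Hence they are boundary lines of $\tilde\Sigma_u$. The hull is then a boundary line or the whole of $\tilde\Sigma_u$.
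\end{proof}

Let $\bar S_v$ be obtained from $S_v$ by collapsing all edges with no active endpoint. It is bipartite, with active vertices on one side; we call the other vertices \emph{passive}. A subtree of $\bar S_v$ is \emph{saturated} if it contains all edges incident to its active vertices.

\begin{lem}\label{lem_Y}
To each pair $(K,v)\in\cL\times V_\infty$ with $K_v$ infinite, one can associate $\tilde\Delta$-equivariantly a non-empty saturated subtree $Y(K,v)\subset\bar S_v$. It is $K_v$-cocompact, and $K_u$ has finite index in $G_u$ for each of its active vertices $u$.
\end{lem}

\begin{proof}
An infinite group fixes at most one edge at an active vertex. So if $K_v$ fixes a passive vertex, this vertex is unique, and we take it for $Y(K,v)$. If $K_v$ is elliptic and fixes no passive vertex, it fixes a unique active vertex $u$. Then $(u,K_v)$ is periodic, so $K_v$ has finite index in $G_u$ by Lemma \ref{lem_active}, and we take the star of $u$.

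Otherwise let $Y$ be the minimal subtree of the finitely generated group $K_v$, and let $u\in Y$ be active. The group $K_u$ is finitely generated, and $(K,u,\varepsilon')$ is periodic for every edge $\varepsilon'$ of $Y$ at $u$. If $K_u$ is finite, $Y$ has finite valence at $u$, and any two of its edges at $u$ form a periodic pair. If $K_u$ is infinite and fixes an edge $\varepsilon$ at $u$, then $\varepsilon$ is determined by $(K,u)$, and we get a periodic pair by choosing $\varepsilon'\ne\varepsilon$. By Lemma \ref{lem_active}, both cases are impossible and $K_u$ has finite index in $G_u$. We obtain $Y(K,v)$ by adding to $Y$ the stars of its active vertices.
\end{proof}

\begin{lem}\label{lem_helly}
For each cluster $C$ at $v$, there is a vertex $x_C\in\bar S_v$ which is fixed by $G_C$ and belongs to $Y(K,v)$ for all $K\in\cL_C$.
\end{lem}

\begin{proof}
Every $g\in G_C$ is periodic. If it were hyperbolic in $\bar S_v$, two edges of its axis meeting at an active vertex would form a periodic pair. So all elements of the finitely generated group $G_C$ are elliptic, and its fixed subtree $Y_0$ is non-empty.

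Let $K_1,\dots,K_r$ represent the $G_C$-orbits in $\cL_C$, and put $Y_i=Y(K_i,v)$. It suffices to show that $Y_0\cap\dots\cap Y_r$ is non-empty, hence, by Helly's property for trees, that these subtrees meet pairwise. The tuple $(Y_0,\dots,Y_r)$ is periodic, even if we add to it an element of $G_C$.

Suppose that $Y_i$ and $Y_j$ are disjoint, with $i<j$. The bridge between them is periodic, so it has no active vertex in its interior by Lemma \ref{lem_active}. Its endpoint in $Y_j$ is passive because $Y_j$ is saturated. The bridge is therefore a single edge $\varepsilon$, whose endpoint $u\in Y_i$ is active. Thus $Y_i$ is not saturated, and $i=0$. Some $g\in G_C$ then fixes $u$ and moves $\varepsilon$. The pair $(\varepsilon,g\varepsilon)$ is periodic, a contradiction.
\end{proof}

\subsection{Mapping class groups}

Let $\Sigma$ be the disjoint union of the orbifolds $\Sigma_u$, with one $u$ in each $G$-orbit of active vertices. The action on active vertex groups defines a homomorphism
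$$\theta:\Delta/\mk\Delta\to\MCG(\Sigma).$$

\begin{prop}\label{prop_mcg}
The kernel of $\theta$ is finitely generated and virtually abelian, and its image has finite index.
\end{prop}

\begin{proof}
A finite index subgroup of $\ker\theta$ embeds into the product of the groups $\Out(G_v)$, over $v\in V_\infty/G$. It preserves each $S_v$, and it has finite image in $\Out(G_u)$ for every vertex $u$ of $S_v$. By \cite[Lemma 2.12]{GL}, it is virtually contained in the product of the groups of twists of the trees $S_v$. These are quotients of finite products of centralizers of edge groups. Edge groups are infinite, so their centralizers are virtually cyclic, and the first assertion follows.

To study the image, we refine $T$ into a tree $\hat T$. Choose the vertices $x_C$ of Lemma \ref{lem_helly} $G$-equivariantly. Replace each $v\in V_\infty$ by $\bar S_v$. For each cluster $C$ at $v$, add an edge $\varepsilon_C$ joining $x_C$ to a new vertex $y_C$, and attach all edges of $C$ to $y_C$. The stabilizer of $\varepsilon_C$ is $G_C$.

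For $K\in\cL$, let $\hat Y_K\subset\hat T$ be the union of the edges of $T_K$, the subtrees $Y(K,v)$ with $K_v$ infinite, and the edges $\varepsilon_C$ with $K\in\cL_C$. It is $K$-invariant, and we check that it is connected above each $v\in V_\infty\cap T_K$. If $K_v$ is finite, all edges of $T_K$ at $v$ lie in one cluster $C$, so they meet at $y_C$. If $K_v$ is infinite, each of them is joined to $Y(K,v)$ by an edge $\varepsilon_C$.

Fix an active vertex $u$, and consider $\Fr(u)$ for the tree $\hat T$. The stabilizer of an incident edge is finite or preserves a boundary line; for an edge $\varepsilon_C$ this is Assertion 1 of Lemma \ref{lem_active}. So $\Fr(u)$ maps onto a finite index subgroup of $\MCG(\Sigma_u)$.

By Lemma \ref{lem_Y}, the groups $K_u$ with $u\in\hat Y_K$ have finite index in $G_u$ and form finitely many conjugacy classes. They all contain some characteristic subgroup $N\subset G_u$ of finite index. Let $\Fr'\subset\Fr(u)$ be the finite index subgroup of pairs $(\alpha,a)$ such that $\alpha$ induces the identity on $G_u/N$ and $a$ takes values in $N$.

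For such a pair, if $e,e'$ have origin $gu\in\hat Y_K$, then $c(e,e')\in gNg\m\subset K$. By Lemma \ref{lem_pres}, the extension preserves the conjugacy class of $K$. (The lemma does not apply if $\hat Y_K$ is reduced to a point of $Gu$, say $u$; but then $N\subset K\subset G_u$, so $\alpha(K)=K$.) The extension preserves the collapse $T$ of $\hat T$, so its class belongs to $\Delta$. It acts trivially on stabilizers of active vertices outside $Gu$. The image of $\theta$ therefore contains a finite index subgroup of each factor $\MCG(\Sigma_u)$.
\end{proof}

\begin{cor}\label{cor_one}
If $G$ is one-ended and $\cK$ is any finite family of finitely generated subgroups, then $\Out(G;\cK)$ maps onto a finite index subgroup of some $\MCG(\Sigma)$, with finitely generated virtually abelian kernel.
\end{cor}

\begin{proof}
Removing the finite groups from $\cK$ replaces $\Out(G;\cK)$ by a group containing it with finite index, so we may assume that there are none. Since $T$ is a point, $\Delta=\Out(G;\cK)$ and $\mk\Delta$ is trivial.
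\end{proof}

\subsection{Twists}

\begin{prop}\label{prop_twist}
If the groups in $\cK$ are quasiconvex, there is a virtual isomorphism from a finite product of quasiconvex subgroups of $G$ to $\mk\Delta$.
\end{prop}

\begin{proof}
We may assume that $T$ is not a point. Let $\cZ$ be the group of families $z=(z_e)$, indexed by the edges $e$ whose origin $v$ is in $V_\infty$, such that $z_e\in G_v$ and $z_{ge}=gz_eg\m$ for $g\in G$. Extending the framed automorphisms $(\mathrm{id},\,e\mapsto z_e\m)$ defines a homomorphism $\cZ\to\Out(G)$, for which $c(e,e')=z_ez_{e'}\m$.

This is a virtual isomorphism to the group of outer automorphisms which preserve $T$ and act trivially on all infinite vertex stabilizers. Indeed, by \cite[Subsection 2.6]{GL}, twists generate a finite index subgroup of this group, and all relations between them come from centers of edge and vertex groups. These centers are finite, and twists near vertices outside $V_\infty$ only contribute a finite group. It remains to describe, up to finite index, the preimage $\cZ_\cK\subset\cZ$ of $\mk\Delta$.

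Let $\cZ'\subset\cZ$ be defined by the following conditions, for all $K\in\cL$ and all edges $e,e'$ of $T_K$ with a common origin $v\in V_\infty$:
$$z_e=z_{e'}\ \text{ if $K_v$ is finite},\qquad z_e\in K_v\ \text{ if $K_v$ is infinite}.$$
An element of $\cZ'$ is constant on clusters. So $\cZ'$ is the direct product, over the finitely many orbits of clusters, of the groups
$$Z_{G_v}(G_C)\cap\bigcap_{K\in\cL_C}K_v,$$
where $C$ is a cluster at $v$ and $Z_{G_v}(G_C)$ is the centralizer. It is enough to intersect over representatives of the finitely many $G_C$-orbits in $\cL_C$, so these groups are quasiconvex. We have $\cZ'\subset\cZ_\cK$: twists act trivially on elliptic subgroups, and Lemma \ref{lem_pres} with $Y=T_K$ handles the other groups $K$.

We show that the index is finite. Up to the action of $G$, there are finitely many conditions defining $\cZ'$, so we may consider one of them, given by $K,v,e,e'$. Let $\varphi_z$ be the extension of $z$ based at the midpoint of $e$. The map $z\mapsto\varphi_z$ is a homomorphism, $\varphi_z$ acts on $G_v$ as conjugation by $z_e$, and in $T$ it fixes $e$ and sends $e'$ to $z_ez_{e'}\m e'$. For $z\in\cZ_\cK$, it permutes the finitely many groups of $\cL$ whose minimal subtree contains $e$. On a finite index subgroup of $\cZ_\cK$, we thus have $\varphi_z(K)=K$.

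If $K_v$ is infinite, $z_e$ then normalizes $K_v$. Since $K_v$ is quasiconvex, $z_e\in K_v$ on a further subgroup of finite index. If $K_v$ is finite, $\varphi_z$ permutes the finitely many edges of $T_K$ at $v$. As $G_{e'}$ is finite, $z_ez_{e'}\m$ takes finitely many values. The homomorphisms $z\mapsto z_e$ and $z\mapsto z_{e'}$ therefore agree on a subgroup of finite index.
\end{proof}

\subsection{Stabilizers of quasiconvex subgroups}

\begin{thm}\label{thm_stab}
Let $G$ be hyperbolic, $\cK$ a finite family of quasiconvex subgroups, and $\cH$ a finite family of finitely generated subgroups. Then $\Out(G;\cK,\mk\cH)$ belongs to $\X$.
\end{thm}

Theorem \ref{i_stab} follows by Lemma \ref{lem_X}, since $\Out(G)$ is virtually torsion-free if $G$ is torsion-free.

\begin{proof}
We may assume that $G$ is non-elementary, as otherwise $\Out(G)$ is finite. We first remove $\cH$ by a standard argument. Let $h_1,\dots,h_n$ generate $H\in\cH$, and consider the automorphisms $\alpha$ preserving the conjugacy classes of the cyclic groups $\langle h_i\rangle$ and $\langle h_ih_j\rangle$. The tuples $(\alpha(h_1),\dots,\alpha(h_n))$ fall into finitely many conjugacy classes. Otherwise, rescaling the Cayley graph of $G$ would produce in the limit an action of $H$ on an $\R$-tree with no global fixed point and with all $h_i$ and $h_ih_j$ elliptic, contradicting Serre's lemma. Thus $\Out(G;\cK,\mk\cH)$ has finite index in $\Out(G;\cK')$, where $\cK'$ is obtained by adding finitely many cyclic groups to $\cK$. By Lemma \ref{lem_X} we may assume that $\cH$ is empty, and likewise that all groups in $\cK$ are infinite.

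For any Stallings--Dunwoody tree $T$, Proposition \ref{prop_mcg} and Lemma \ref{lem_X} show that $\Delta/\mk\Delta\in\X$. Proposition \ref{prop_twist} and Lemma \ref{lem_X} then give $\Delta\in\X$. This is the theorem if $G$ is one-ended. Otherwise, $\Out(G;\cK)$ acts cocompactly on the contractible complex $\cM$ of Theorem \ref{thm_complex}. The stabilizer of a simplex has finite index in the stabilizer of its largest tree, so it belongs to $\X$.
\end{proof}

\section{Extendable automorphisms}\label{extend}

We now relate $\Out(P\nearrow G)$ to the groups of Theorem \ref{thm_stab}. We use relative JSJ decompositions, as in \cite[Sections 6 and 8]{GL}. For free groups, compare \cite[Theorem 8.1]{BFH}.

\begin{thm}\label{thm_ext}
Let $P$ be a non-elementary quasiconvex subgroup of a hyperbolic group $G$. There exist a vertex group $R\supset P$ in a (possibly trivial) splitting of $G$ over virtually cyclic groups, a finite family $\cJ$ of virtually cyclic subgroups of $R$, and homomorphisms with finite kernels
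$$\Out(R;\{P\}\cup\cJ)\xleftarrow{\ q\ }B\xrightarrow{\ r\ }\Out(P),$$
such that $q$ is onto and $r(B)\cap\Out(P\nearrow G)$ has finite index in both $r(B)$ and $\Out(P\nearrow G)$.
\end{thm}

\begin{proof}
Let $F$ be the stabilizer of the unique vertex fixed by $P$ in a Stallings--Dunwoody tree relative to $P$ \cite[Subsection 2.5]{GL}. It is quasiconvex, and one-ended relative to $P$. Let $R$ be the stabilizer of the unique vertex $u$ fixed by $P$ in the canonical JSJ tree of $F$ over virtually cyclic groups relative to $P$ \cite[Subsection 3.3]{GL}. Let $\cJ$ be the family of incident edge groups at $u$. Since $P$ is non-elementary, $u$ is not a flexible QH vertex \cite[Remark 2.9]{GL}. It is therefore rigid: $R$ does not split over a virtually cyclic group relative to $\{P\}\cup\cJ$. By the relative form of Paulin's theorem \cite[Theorem 3.9]{GL}, only finitely many elements of $\Out(R)$ act trivially on $P$ and on $\cJ$. Virtually cyclic groups have finite outer automorphism group, so $\Out(R;\cJ,\mk{\{P\}})$ is finite.

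Let $B$ be the group of automorphisms $\beta$ of $R$ which satisfy $\beta(P)=P$ and send each group of $\cJ$ to a conjugate, taken modulo conjugations by elements of $P$. The natural map $q$ is onto, and its kernel is finite because $P$ has finite index in its normalizer. Let $r$ be given by restriction to $P$. Its kernel is finite, since $q$ sends it into $\Out(R;\cJ,\mk{\{P\}})$.

An automorphism of $G$ preserving $P$ preserves the relative Stallings--Dunwoody deformation space, hence $F$. It then preserves the canonical JSJ tree of $F$ and fixes $u$. So it preserves $R$ and permutes the conjugacy classes of the groups in $\cJ$. Thus a finite index subgroup of $\Out(P\nearrow G)$ is contained in $r(B)$.

Conversely, $\Fr(u)$ maps onto a finite index subgroup of $\Out(R;\cJ)$, and extension defines a homomorphism $\Fr(u)\to\Out(F)$. A finite index subgroup of $\Out(F)$ acts trivially on all finite subgroups of $F$, hence consists of classes which extend to $G$. It follows that all classes in some finite index subgroup of $\Out(R;\cJ)$ extend to $G$. So a finite index subgroup of $r(B)$ is contained in $\Out(P\nearrow G)$.
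\end{proof}

\begin{cor}\label{cor_ext}
If $P$ is a quasiconvex subgroup of a hyperbolic group $G$, then $\Out(P\nearrow G)$ is of type $F_\infty$. It is of type VF if it is virtually torsion-free, in particular if $P$ is torsion-free.
\end{cor}

\begin{proof}
If $P$ is virtually cyclic, $\Out(P)$ is finite. Otherwise we apply Theorem \ref{thm_ext}. The group $R$ is hyperbolic, and $P$ and the groups in $\cJ$ are quasiconvex in $R$. By Theorem \ref{thm_stab}, we have $\Out(R;\{P\}\cup\cJ)\in\X$. Lemma \ref{lem_X} shows successively that $B$, $r(B)$ and $r(B)\cap\Out(P\nearrow G)$ belong to $\X$, and gives the finiteness properties. If $P$ is torsion-free, $\Out(P)$ is virtually torsion-free because $P$ is hyperbolic.
\end{proof}

The following examples show that Theorems \ref{i_ext} and \ref{i_stab} fail for general finitely generated subgroups.

\begin{example}\label{ex_rips}
Let $Q=\Z[\frac12]\rtimes\Z$ be the Baumslag--Solitar group $BS(1,2)$. The Rips construction \cite{Ri} gives a torsion-free hyperbolic group $G$ with a finitely generated normal subgroup $N\ne1$ such that $G/N=Q$.

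The group $G$ does not split over a cyclic group $C$, trivial or not. Indeed, $N$ cannot be elliptic in the minimal Bass--Serre tree, since it would then act trivially and be a cyclic normal subgroup. So $N$ acts minimally, hence cocompactly, and the image of $C$ has finite index in $Q$. This is impossible. By \cite[Theorem 1.2]{GL}, $\Out(G)$ is finite.

Let $P\subset G$ be the preimage of $\Z\subset\Z[\frac12]$. It is finitely generated, its centralizer is trivial, and its normalizer $N_G(P)$ is the preimage of $\Z[\frac12]$. Hence $\Out(P\nearrow G)$ contains $N_G(P)/P\simeq\Z[\frac12]/\Z$ with finite index, and is not finitely generated.
\end{example}

\begin{example}
With $G$ and $P$ as above, let $G'$ be a copy of $G$, and consider $K=P*G'\subset G*G'$. Twists of this free product form a finite index subgroup $G\times G'$ of $\Out(G*G')$. The twist $(g,g')$ sends $K$ to $K'=gPg\m*G'$. All conjugates of $G'$ contained in $K'$ are conjugate in $K'$, and $G'$ equals its normalizer, so an element conjugating $K$ to $K'$ must lie in $K'$. The twist thus preserves the conjugacy class of $K$ exactly when $g\in N_G(P)$. It follows that $\Out(G*G';\{K\})$ contains $N_G(P)\times G'$ with finite index, and is not finitely generated. In particular, one-endedness is needed to dispense with quasiconvexity as in Theorem \ref{i_one}.
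\end{example}

\end{document}
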